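\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[pro]{Definition}
\newtheorem{remark}[pro]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\we}{\wedge}
\newcommand{\bi}{\mathbf i}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title[Uniformization of pseudo-conformal quaternionic $CR$ structure]
{Hypersurface rigidity and uniformization of pseudo-conformal
quaternionic $CR$ structure}
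\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky and Kamishima attached a curvature tensor $T$ to a
pseudo-conformal quaternionic $CR$ manifold of dimension $4n+3$, and showed
that the manifold is uniformized over a quadric when $T=0$. We give a short
proof, valid in every dimension and signature. A quaternionic $CR$ form
defines a real hypersurface in a hyperk\"ahler manifold of dimension $4n+8$.
The three K\"ahler forms, restricted to any real hypersurface, determine the
ambient connection along it. This one fact gives both the invariance of $T$
and the projectivity of the coordinate changes.
\end{abstract}

\maketitle

\section*{Introduction}

A conformal manifold of dimension at least four with zero Weyl tensor is
covered by charts into the sphere, and by Liouville's theorem these charts
differ by M\"obius transformations. The Chern--Moser tensor plays the same
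role in $CR$ geometry. Alekseevsky and Kamishima \cite{AK} found a
quaternionic counterpart. Its model is the quadric $S^{4p+3,4q}$ of null
quaternionic lines in $\HH^{p+1,q+1}$, with the group $\PSp(p+1,q+1)$.

Their structure on a $(4n+3)$-manifold $M$, $n=p+q$, is a subbundle $\D$ of
codimension three given locally by a quaternionic $CR$ form $\om$; see
$\S\ref{structure}$. The form determines a metric $g^{\D}$ and complex
structures $J_1,J_2,J_3$ on $\D$, and a foliation $V$ transverse to $\D$.
The metric descends to the local leaf space of $V$ ($\S\ref{formula}$). Let
$\hat R$ be its curvature tensor, lifted to $\D$. Writing $g=g^{\D}$ and
$\sigma_a(X,Y)=g(X,J_aY)$ on $\D$, put
\begin{multline*}
R_{\HH\PP}(X,Y,Z,W)=g(Y,Z)g(X,W)-g(X,Z)g(Y,W)\\
+\sum_{a=1}^3\bigl[\sigma_a(Y,Z)\sigma_a(X,W)-\sigma_a(X,Z)\sigma_a(Y,W)
-2\sigma_a(X,Y)\sigma_a(Z,W)\bigr].
\end{multline*}
We shall prove the following two statements. They are the main result of
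\cite{AK} (Theorems B and C there), with the converse of the uniformization
added.

\begin{thmA}
Let $M$ be a pseudo-conformal quaternionic $CR$ manifold of type
$(4p+3,4q)$. The tensor $T=\hat R-R_{\HH\PP}$, with one index raised by
$g^{\D}$, is independent of the quaternionic $CR$ form, and so is defined on
all of $M$. If $n\geq2$, it lies in the space
$\mathcal R_0(\Sp(p,q)\cdot\Sp(1))$ of Ricci-flat curvature tensors with
values in $\mathfrak{sp}(p,q)\oplus\mathfrak{sp}(1)$. If $n=1$, it is the Weyl
tensor of the leaf space. If $n=0$, the Weyl--Schouten tensor $TW$ of the
metric $|\om|^2$ is independent of the form; in fact it is zero.
\end{thmA}

\begin{thmB}
Let $M$ be as in Theorem A.
\begin{itemize}
\item[(i)] If $n\geq1$, then $M$ is uniformized over $S^{4p+3,4q}$ with
respect to $\PSp(p+1,q+1)$ if and only if $T=0$.
\item[(ii)] If $n=0$, then $M$ is conformally flat, and is uniformized over
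$S^3$ with respect to $\PSp(1,1)$.
\end{itemize}
\end{thmB}

For a single form $\om$ the geometry is that of a $3$-Sasakian manifold. The
difficulty is to compare two forms $\om$ and $\bar\mu\om\mu$, where $\mu$ is a
quaternion-valued function. In \cite{AK} the curvatures are compared by moving
frames, and the automorphism group of the model is taken from the theory of
Cartan connections. Flatness criteria for general quaternionic contact
structures were later obtained by Ivanov and Vassilev \cite{IV}, through the
transformation law of the Biquard connection, and by Alt \cite{ALT}, through
parabolic geometry. The Liouville theorem needed for the coordinate changes was
proved in the definite case by Ivanov, Petkov and Vassilev \cite{IPV}, from a
classification of quaternionic contact Einstein forms, and by Cowling and
Ottazzi \cite{CO}, from Tanaka prolongation. These later works cover
situations which we do not treat.

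Our proof uses none of these tools, and no derivative of $\mu$ is ever
computed. We realize $U\times\HH^*$, for $U\subset M$ open, as a hypersurface
in a hyperk\"ahler manifold whose K\"ahler forms restrict to the components of
$d(\bar w\om w)$. A change of $\om$ is then only the substitution
$w\mapsto\mu w$. Proposition \ref{rigid} says that the restricted forms
determine the ambient connection along the hypersurface. For two curved
ambient spaces this is the invariance of $T$ ($\S\ref{invariant}$). For two
flat ones it is the Liouville theorem ($\S\ref{uniform}$). Apart from basic
facts on the Levi-Civita connection, we quote only the Gauss and O'Neill
equations and the formula for the Ricci tensor of a K\"ahler metric.

Several ingredients are known. Lemma \ref{hitchin} is due to Hitchin
\cite[Lemma 6.8]{HIT}; it was applied to contact $3$-structures by Kashiwada
\cite{KAS}, and its argument is used in \cite{AK}. For the hyperk\"ahler cone
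and its curvature, see \cite{SW}, \cite{BGM}. Our ambient space is locally the
product of this cone with a negative definite $\HH$. It is an instance of the
Fefferman--Graham ambient metric \cite{FG} written as a product of cones, as
in Gover and Leitner \cite{GL}. (Compare \cite{BI}, \cite{GNW}, \cite{MA} for
Fefferman spaces and ambient metrics in the quaternionic setting.) In real
dimension four it is known that the K\"ahler forms restricted to a
hypersurface determine its two fundamental forms (cf.\ \cite{BR},
\cite{FLS}). What we add is a rank argument which proves this rigidity in all
dimensions, degenerate hypersurfaces included, and the deduction of Theorems A
and B from it.

\section{Pseudo-conformal quaternionic $CR$ structure}\label{structure}

Let $\bi_1,\bi_2,\bi_3$ be the imaginary units of $\HH$, and let $(a,b,c)$
denote a cyclic permutation of $(1,2,3)$. As in \cite{AK}, we use the
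conventions
\begin{align*}
2(\alpha\we\beta)(X,Y)&=\alpha(X)\beta(Y)-\alpha(Y)\beta(X),\\
2d\alpha(X,Y)&=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y]).
\end{align*}
Thus $(\bar\eta\we\eta)(X,Y)=\im\bigl(\overline{\eta(X)}\eta(Y)\bigr)$ for an
$\HH$-valued $1$-form $\eta$. Curvature tensors are written
$R(X,Y,Z,W)=g(R(X,Y)Z,W)$, where
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

A \emph{Hermitian space} is a finite dimensional right $\HH$-module with a
nondegenerate real bilinear $\HH$-valued form $h$ such that
$h(X,Yu)=h(X,Y)u$ and $h(Y,X)=\overline{h(X,Y)}$. Put $g=\re h$,
$\Om=\im h=\sum\Om_a\bi_a$ and $J_aX=-X\bi_a$. Then $J_a^2=-1$,
$J_aJ_b=J_c$, $\Om_a(X,Y)=g(X,J_aY)$, and
\begin{equation}\label{J}
\Om_b(J_cX,Y)=\Om_a(X,Y).
\end{equation}

In \cite{AK} one starts instead from three nondegenerate $2$-forms $\Om_a$ for
which the endomorphisms defined by \eqref{J} satisfy the quaternion relations.
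This is the same thing. Indeed, $g(X,Y)=\Om_a(J_aX,Y)$ is then independent of
$a$, by \eqref{J} and $J_b=J_cJ_a$. The skew-symmetry of $\Om_a$ reads
$g(J_aX,J_aY)=g(Y,X)$. Applying this three times and using $J_1J_2J_3=-1$, we
see that $g$ is symmetric, hence also $J_a$-invariant. So $h=g+\Om$ is
Hermitian.

A Hermitian space can be \emph{twisted} by $\lam\in\HH^*$. The form
\begin{equation}\label{twist}
\bar\lam h\lam=|\lam|^2g+\bar\lam\Om\lam
\end{equation}
is Hermitian, of the same signature, for the scalar multiplication
$X\cdot u=X\lam u\lam^{-1}$.

\begin{definition}[{\cite[\S\S1, 2]{AK}}]
Let $\om=\sum\om_a\bi_a$ be a $1$-form on a $(4n+3)$-manifold $U$ which maps
each tangent space onto $\im\HH$, and let $\D=\Null\om$. We call $\om$ a
\emph{quaternionic $CR$ form} of type $(4p+3,4q)$ if
\begin{itemize}
\item[(i)] $d\om|\D=\im h^{\D}$ for a Hermitian structure $h^{\D}$ of
signature $(p,q)$ on $\D$;
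\item[(ii)] the components $d\om_a+2\om_b\we\om_c$ of
$\rho=d\om+\om\we\om$ have the same three-dimensional kernel $V$.
\end{itemize}
A \emph{pseudo-conformal quaternionic $CR$ structure} on $M$ is given by
quaternionic $CR$ forms on the sets of an open cover, any two of which are
locally \emph{conjugate}: $\om'=\bar\mu\om\mu$ for a smooth $\HH^*$-valued
function $\mu$.
\end{definition}

Since the components of $\rho|\D=d\om|\D$ are nondegenerate, $TU=\D\oplus V$.
We extend $h^{\D}$ by zero on $V$, so that $\rho=\im h^{\D}$ on $TU$, and put
\[
g^{\D}=\re h^{\D},\qquad g_U=|\om|^2+g^{\D}.
\]
If $\om'=\bar\mu\om\mu$, then $d\om'=\bar\mu\,d\om\,\mu$ on $\D$. A Hermitian
structure is determined by its imaginary part, so \eqref{twist} gives
\begin{equation}\label{conformal}
{g'}^{\D}=|\mu|^2g^{\D}\quad\text{on }\D.
\end{equation}

\section{Real hypersurfaces of hyperk\"ahler manifolds}\label{hyper}

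A \emph{hyperk\"ahler manifold} will mean a manifold with a smooth Hermitian
structure $h=g+\Om$ on its tangent bundle, of any signature, such that
$d\Om=0$. Let $\nabla$ be the Levi-Civita connection of $g$. We use the fact
that underlies the uniqueness of $\nabla$:
\begin{itemize}
\item[$(*)$] a trilinear form which is symmetric in its first two arguments
and skew in its last two is zero.
\end{itemize}
We include a proof of Hitchin's lemma to show that the signature is
irrelevant.

\begin{lemma}\label{hitchin}
On a hyperk\"ahler manifold, $\nabla J_a=0$ for $a=1,2,3$.
\end{lemma}

\begin{proof}
Take $a=1$, and let $L$ be the $\sqrt{-1}$-eigenbundle of $J_1$ in the
complexified tangent bundle. By \eqref{J}, $L$ is the kernel of the closed
form $\Om_2-\sqrt{-1}\,\Om_3$, so it is involutive. Also $L^\perp=L$. To see
that $L$, and hence $J_1$, is parallel, we must show that the tensor
$\beta(X,Y,Z)=g(\nabla_XY,Z)$ vanishes for sections $Y,Z$ of $L$. It is skew in
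$Y,Z$. For $X\in L$ it is symmetric in $X,Y$ by involutivity, hence zero by
$(*)$. Let $X\in\bar L$. Every covariant derivative of $J_1$ anticommutes with
$J_1$ and so maps $\bar L$ to $L$. Therefore
$(\nabla_Y\Om_1)(Z,X)=(\nabla_Z\Om_1)(Y,X)=0$, and $d\Om_1=0$ gives
\[
0=(\nabla_X\Om_1)(Y,Z)=-2\sqrt{-1}\,\beta(X,Y,Z).\qedhere
\]
\end{proof}

The rigidity of hypersurfaces comes from three applications of the next
observation.

\begin{lemma}\label{rank}
An $\HH$-linear map whose restriction to a real hyperplane has real rank at
most $2$ is zero.
\end{lemma}

\begin{proof}
Its real rank is at most $3$ and is divisible by $4$.
\end{proof}

\begin{lemma}\label{extend}
Let $E,E'$ be Hermitian spaces of the same dimension, $H\subset E$ a real
hyperplane, and $f:H\to E'$ an injective real linear map with
$f^*\Om'=\Om|H$. Then $f$ extends uniquely to an $\HH$-linear isometry
$A:E\to E'$.
\end{lemma}

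\begin{proof}
By hypothesis, $\delta(Y,X)=h'(fY,fX)-h(Y,X)$ is real for $X,Y\in H$. Suppose
that $X$ and $Xu$ both lie in $H$, where $u\in\HH$, and put $v=f(Xu)-f(X)u$.
Then
\[
h'(fY,v)=\delta(Y,Xu)-\delta(Y,X)u\in\RR+\RR u\qquad(Y\in H).
\]
Lemma \ref{rank}, applied to $h'(v,\cdot)$ and the hyperplane $f(H)$, gives
$v=0$. Thus
\begin{equation}\label{linear}
f(Xu)=f(X)u\quad\text{whenever }X,\,Xu\in H.
\end{equation}

Write $H=\ker(\re\ell)$ with $\ell:E\to\HH$ an $\HH$-linear map, and choose
$e$ with $\ell(e)=\bi_1$. Then $E=\ker\ell\oplus e\HH$, and $H$ contains both
$\ker\ell$ and $e$. Define
\[
A(X+eu)=f(X)+f(e)u\qquad(X\in\ker\ell,\ u\in\HH).
\]
By \eqref{linear}, $A$ is $\HH$-linear. It agrees with $f$ on $H$, again by
\eqref{linear}, because $X+eu\in H$ implies $eu\in H$. For $X\in H$, the
$\HH$-linear function $h'(AX,A\,\cdot)-h(X,\cdot)$ is real on $H$, hence zero
by Lemma \ref{rank}. As $H$ spans $E$ over $\HH$, the map $A$ is an isometry
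and is unique.
\end{proof}

\begin{pro}\label{rigid}
Let $\wt M,\wt M'$ be hyperk\"ahler manifolds, and let $\iota:N\to\wt M$ and
$\iota':N\to\wt M'$ be immersions of real codimension one with
$\iota^*\Om={\iota'}^*\Om'$. Then there is a parallel $\HH$-linear isometry
$A:\iota^*T\wt M\to{\iota'}^*T\wt M'$ such that $A\circ d\iota=d\iota'$. In
particular, the curvature tensors satisfy $\iota^*R={\iota'}^*R'$.
\end{pro}

\begin{proof}
Regard $TN$ as a field of real hyperplanes in $\iota^*T\wt M$. Lemma
\ref{extend} defines $A$ at each point. It is smooth, because $\iota^*T\wt M$
has local $\HH$-frames consisting of sections of $TN$. For $X\in TN$ put
\[
B_X=A^{-1}\circ\nabla'_X\circ A-\nabla_X .
\]
This is a $g$-skew endomorphism of $\iota^*T\wt M$, and it is $\HH$-linear by
Lemma \ref{hitchin}. Both connections are torsion-free, so $B_XY=B_YX$ for
$X,Y\in TN$. By $(*)$, $g(B_XY,Z)=0$ for all $X,Y,Z\in TN$. Hence $B_X$ maps
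the hyperplane $TN$ into $TN^\perp$, which is a real line whether or not
$g|TN$ is degenerate. By Lemma \ref{rank}, $B_X=0$. Thus $A$ is parallel, and
so it intertwines the curvatures of the two pulled back connections.
\end{proof}

\section{Ambient space of a quaternionic $CR$ form}\label{ambient}

Let $\om$ be a quaternionic $CR$ form on $U$. On
$\wt U=U\times\RR^+\times\HH^*$, with coordinates $(x,r,w)$, put
\[
\lam=rw,\qquad\eta=d\lam+\om\lam,\qquad\Theta=\bar\lam\eta-\bar w\,dw.
\]
Since $d\eta=\rho\lam-\om\we\eta$ and $\bar\eta=d\bar\lam-\bar\lam\om$, we have
\begin{equation}\label{dTheta}
d\Theta=\bar\lam\rho\lam+\bar\eta\we\eta-d\bar w\we dw.
\end{equation}
Write $T\wt U=\D\oplus\mathcal K$, where
$\mathcal K=V\oplus T\RR^+\oplus T\HH^*$. The pair $(\eta,dw)$ vanishes on
$\D$. It maps $\mathcal K$ isomorphically onto $\HH^2$, because
$\eta=(dr+r\om)w$ on $\ker dw$. Give $\mathcal K$ the $\HH$-module structure
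for which this isomorphism is linear, and give $\D$ the structure twisted by
$\lam$. Then
\[
h(X,Y)=\bar\lam h^{\D}(X,Y)\lam+\overline{\eta(X)}\eta(Y)
-\overline{dw(X)}dw(Y)
\]
is Hermitian of signature $(p+1,q+1)$, and $\im h=d\Theta$ by \eqref{dTheta}.
Therefore $\wt U$ \emph{is hyperk\"ahler}. The hypersurface
$\iota:U\times\HH^*\to\wt U$, $\iota(x,w)=(x,1,w)$, satisfies
\begin{equation}\label{taut}
\iota^*\Theta=\bar w\om w.
\end{equation}

On each level set $C_w=U\times\RR^+\times\{w\}$ the induced metric is
$|w|^2(dr^2+r^2g_U)$. The \emph{cone} $C=C_1$ is itself hyperk\"ahler, of
signature $(p+1,q)$, since $TC=\ker dw$ is a nondegenerate $\HH$-submodule. We
identify $U$ with $\{r=1\}\subset C$.

\begin{definition}\label{defT}
$T$ is the restriction to $U$ of the curvature tensor of $C$, regarded as a
covariant $4$-tensor.
\end{definition}

We check in $\S\ref{formula}$ that this is the tensor of the Introduction.

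\begin{pro}\label{curv}
The tensor $T$ vanishes when one of its arguments lies in $V$. The curvature
tensors of $\wt U$ and $C$ are $r^2|w|^2T$ and $r^2T$ respectively, where $T$
is pulled back by the projection to $U$.
\end{pro}

\begin{proof}
The Hessian $S=\nabla dw$ is symmetric. It is $\HH$-linear in its second
argument by Lemma \ref{hitchin}, hence in both. So
\[
S(X,Y)\bi_1\bi_2=S(X\bi_1,Y\bi_2)=S(X,Y)\bi_2\bi_1,
\]
and $S=0$. Thus the normal bundle of $C_w$ is spanned by parallel vector
fields of $\wt U$, the gradients of the components of $w$. It follows that
$C_w$ is totally geodesic, and that the curvature $R$ of $\wt U$ vanishes when
one argument is normal to $C_w$.

As on any metric cone, the field $\xi_0=r\partial_r$ satisfies
\begin{equation}\label{euler}
\nabla_X\xi_0=X\qquad(X\in TC_w).
\end{equation}
Hence the operators $R(X,Y)$ annihilate $\xi_0$. Being $\HH$-linear, they
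annihilate $\xi_0\HH$. Since $\mathcal K=\xi_0\HH\oplus(TC_w)^\perp$, the
tensor $R$ vanishes when one argument lies in $\mathcal K$. On $\D$ it is the
curvature of $|w|^2(dr^2+r^2g_U)$. This equals $r^2|w|^2T$, because the
dilation $r\mapsto tr$ multiplies the cone metric by $t^2$.
\end{proof}

\section{Pseudo-conformal quaternionic $CR$ invariant}\label{invariant}

\subsection{Invariance of curvature tensor}

\begin{pro}\label{inv}
If $\om$ and $\om'=\bar\mu\om\mu$ are quaternionic $CR$ forms on $U$, then
$T'=|\mu|^2T$. Hence $T$ and $T'$ define the same tensor of type $(1,3)$ on
$\D$.
\end{pro}

\begin{proof}
Embed $U\times\HH^*$ in the ambient space of $\om'$ by $(x,w)\mapsto(x,1,w)$,
and in that of $\om$ by $(x,w)\mapsto(x,1,\mu(x)w)$. By \eqref{taut}, both
$\Theta'$ and $\Theta$ pull back to $\bar w\om'w$. Propositions \ref{rigid} and
\ref{curv} give $|w|^2T'=|\mu w|^2T$. The last assertion follows from
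\eqref{conformal}.
\end{proof}

\subsection{Formula of curvature tensor}\label{formula}

On $C$ put $\xi_a=\xi_0\bi_a$. Since $\eta=dr+r\om$ there and
$\eta(\xi_a)=r\bi_a$, these fields form the frame of $V$ with
$\om(\xi_a)=\bi_a$. By \eqref{euler}, $\nabla_X\xi_a=X\bi_a$. So they are
Killing fields with $[\xi_a,\xi_b]=2\xi_c$, and they are tangent to $U$.
Therefore $V$ is integrable, $g^{\D}$ descends to the local leaf space, and
the projection of $(U,g_U)$ onto that space is a pseudo-Riemannian submersion
with horizontal bundle $\D$.

Write $g=g_U$, and let $R^U$ be its curvature. By \eqref{euler}, the Gauss
equation of $U\subset C$ is
\begin{equation}\label{gauss}
(R^U-T)(X,Y,Z,W)=g(Y,Z)g(X,W)-g(X,Z)g(Y,W).
\end{equation}
For horizontal vectors, O'Neill's equation (\cite{ON}; see \cite{GR} for
indefinite metrics) reads
\[
(\hat R-R^U)(X,Y,Z,W)=g(\tau_{YZ},\tau_{XW})-g(\tau_{XZ},\tau_{YW})
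-2g(\tau_{XY},\tau_{ZW}),
\]
where $\tau_{XY}$ is the vertical part of $\frac12[X,Y]$. Here
$\tau_{XY}=-\sum d\om_a(X,Y)\xi_a=-\sum\sigma_a(X,Y)\xi_a$. Adding the two
equations, we obtain
\begin{equation}\label{T}
T=\hat R-R_{\HH\PP}\quad\text{on }\D.
\end{equation}

\begin{proof}[Proof of Theorem A]
The invariance follows from \eqref{T} and Proposition \ref{inv}. The curvature
operators $R(X,Y)$ of $C$ are skew and $\HH$-linear, and they annihilate
$\xi_0\HH$, the orthogonal complement of $\D$ in $TC$. So $T$ is a curvature
tensor on $\D$ with values in $\mathfrak{sp}(p,q)$, and its Ricci tensor is the
restriction of that of $C$. The latter is
$\frac12\operatorname{tr}(J_1\circ R(X,J_1Y))$, as for any K\"ahler metric
(\cite[Ch.~IX, \S4]{KN}; this consequence of the Bianchi identity holds in any
signature). The trace is zero, since conjugation by $J_2$ changes the sign of
the operator. This settles the case $n\geq2$.

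\smallskip\noindent\textbf{Case $n=1$.}
The metric $g^{\D}$ is definite, and $\sum\sigma_a(X,Y)^2=1$ for orthonormal
$X,Y\in\D$. So $R_{\HH\PP}$ has constant sectional curvature $4$. Since $T$ is
Ricci-flat, $\hat R=T+R_{\HH\PP}$ shows that $T$ is the Weyl part of $\hat R$.

\smallskip\noindent\textbf{Case $n=0$.}
Here $V=TU$, so $T=0$ by Proposition \ref{curv}. By \eqref{gauss},
$g_U=|\om|^2$ has constant curvature $1$. Hence $TW=0$ for every quaternionic
$CR$ form.
\end{proof}

\begin{remark}
Inside $C$ we have $\Null\om_a=TU\cap J_aTU$ and $J_a\xi_b=\xi_c$. So
$(\Null\om_a,J_a)$ is the $CR$ structure of a real hypersurface in the complex
manifold $(C,J_a)$. This recovers the integrability theorem
\cite[Theorem A]{AK}.
\end{remark}

\section{Uniformization}\label{uniform}

Let $\langle\ ,\ \rangle$ be the Hermitian form of
$\HH^{p+1,q+1}=\HH^{p+1,q}\oplus\HH^{0,1}$. This is a flat hyperk\"ahler
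manifold with $\Om=d\langle z,dz\rangle$. A map into $S^{4p+3,4q}$ is locally
of the form $[s]$, where the \emph{lift} $s$ takes nonzero null values. The
form $\langle s,ds\rangle$ is then imaginary, and
\begin{equation}\label{lift}
\langle s\mu,d(s\mu)\rangle=\bar\mu\langle s,ds\rangle\mu
\end{equation}
for every $\HH^*$-valued function $\mu$. The forms obtained from lifts of the
identity map define the canonical structure of $S^{4p+3,4q}$. Their common
kernel at $[z]$ is $z^\perp/z\HH$ (cf.\ \cite[\S7]{AK}).

A \emph{chart} of $M$ is an open embedding $\varphi:U\to S^{4p+3,4q}$ which
pulls these forms back to conjugates of the quaternionic $CR$ forms of $M$. By
\eqref{lift}, for each such form $\om$ a chart has local lifts with
$\langle s,ds\rangle=\om$. We say that $M$ is \emph{uniformized} if it is
covered by charts whose coordinate changes are locally restrictions of
elements of $\PSp(p+1,q+1)$.

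If $\dim U=4n+3$ and $[s]:U\to S^{4p+3,4q}$ is an immersion, then
\[
\iota_s:U\times\HH^*\to\HH^{p+1,q+1},\qquad\iota_s(x,w)=s(x)w,
\]
is an immersion of codimension one. By \eqref{lift},
\begin{equation}\label{flat}
\iota_s^*\Om=d\bigl(\bar w\langle s,ds\rangle w\bigr).
\end{equation}
The Liouville theorem follows at once.

\begin{pro}\label{liouville}
Let $[s],[s']$ be immersions of a connected $(4n+3)$-manifold $U$ into
$S^{4p+3,4q}$ with $\langle s,ds\rangle=\langle s',ds'\rangle$. Then $s'=As$
for a constant $A\in\Sp(p+1,q+1)$.
\end{pro}

\begin{proof}
By \eqref{flat} and Proposition \ref{rigid}, $d\iota_{s'}=A\circ d\iota_s$ for
a parallel $\HH$-linear isometry $A$, that is, for a constant element of
$\Sp(p+1,q+1)$. Evaluating on $\partial/\partial(\re w)$ gives $s'=As$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $T=0$ on $\D$, which is automatic if $n=0$. Let $\om$ be a
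quaternionic $CR$ form on a simply connected open set $U$. The cone $C$ is
flat by Proposition \ref{curv}. So parallel translation gives a parallel
$1$-form $P$ on $C$ which maps each tangent space $\HH$-linearly and
isometrically onto $\HH^{p+1,q}$. Put $\Phi=P(\xi_0)$. Then $d\Phi=P$ by
\eqref{euler}. Hence $\Phi$ is an immersion, and
\[
\langle\Phi,\Phi\rangle=h(\xi_0,\xi_0)=r^2,\qquad
\langle\Phi,d\Phi\rangle=h(\xi_0,\cdot)=r\,dr+r^2\om.
\]
It follows that $s=(\Phi|U,\,1)$ is null, that $\langle s,ds\rangle=\om$, and
that $[s]$ is an immersion. So $[s]$ is a chart near each point of $U$, and
$M$ is covered by charts.

Near a point where two charts are defined, fix one quaternionic $CR$ form
$\om$ and choose lifts of both with
$\langle s,ds\rangle=\langle s',ds'\rangle=\om$. By Proposition
\ref{liouville}, the charts differ there by an element of $\PSp(p+1,q+1)$.
Thus $M$ is uniformized. If $n=0$, the maps $\Phi|U$ are moreover local
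isometries from $|\om|^2$ to the unit sphere $S^3\subset\HH$. This proves (ii)
and one half of (i).

Conversely, suppose that $[s]$ is a chart with $\langle s,ds\rangle=\om$. By
\eqref{taut} and \eqref{flat}, Proposition \ref{rigid} applies to the
immersions $\iota$ into $\wt U$ and $\iota_s$ into the flat space
$\HH^{p+1,q+1}$. Together with Proposition \ref{curv}, it gives $|w|^2T=0$.
\end{proof}

\end{document}
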